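\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath,url}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Equitable colorings of graphs with small chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph with chromatic number at most~$k/1000$ has an equitable
$k$-coloring unless it contains one of two explicit kinds of subgraphs. It follows
that, for $1\le c<b$, every $K_{c+1,b}$-free graph with large maximum degree~$\Delta$
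is equitably $k$-colorable for all $k\ge\frac{\Delta+c+1}{2}$. This bound is tight, and
it gives the exact threshold of every proper minor-closed class for large~$\Delta$. We
also confirm a conjecture of Kostochka and Nakprasit for all graphs whose chromatic number
is at most~$\Delta/2000$, with no restriction on their degeneracy or their order.
The proof combines Tutte's theorem with an absorption argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A proper coloring of a graph is \emph{equitable} if its color classes differ in size
by at most one. The subject, surveyed in~\cite{KKX}, rests on the following
theorem~\cite{HaSz70}, of which DeBiasio~\cite{DeB} recently gave a short proof.
\begin{theorem}[Hajnal--Szemer\'edi, 1970]\label{thm:hasz}
A graph with maximum degree~$\Delta$ is equitably $k$-colorable for every
$k\ge\Delta+1$.
\end{theorem}
For sparse graphs one hopes to save about half of the colors, and no more can be saved
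in general. Given $1\le c\le\Delta$, let~$J(c,\Delta)$ be obtained from~$K_c$ by adding
$\Delta-c+1$ pairwise non-adjacent vertices, each joined to the whole clique. This graph
has maximum degree~$\Delta$. Each vertex of the clique is alone in its color class, so no
class of an equitable $k$-coloring has more than two vertices. Hence
$\Delta-c+1\le2(k-c)$, that is, $k\ge\frac{\Delta+c+1}{2}$. Note that $J(c,\Delta)$ is
$c$-degenerate, and has neither a subgraph~$K_{c+1,c+1}$ nor a $K_{c+2}$-minor.

Kostochka and Nakprasit~\cite{KoNa03} conjectured that this example is the worst one
among degenerate graphs, and proved so when the degeneracy is small.
\begin{conjecture}[Kostochka--Nakprasit, 2003]\label{conj:kn}
For $2\le d\le\Delta$, every $d$-degenerate graph with maximum degree at most~$\Delta$
is equitably $k$-colorable for every $k\ge\frac{\Delta+d+1}{2}$.
\end{conjecture}
\begin{theorem}[Kostochka--Nakprasit, 2003]\label{thm:kn}
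Conjecture~\ref{conj:kn} holds if $\Delta\ge27d$.
\end{theorem}
De Joannis de Verclos and Sereni~\cite{JoSe17} showed that $K_4$-minor-free graphs satisfy
the bound~$\frac{\Delta+3}{2}$ for every~$\Delta$, after Kostochka~\cite{Kos02} had dealt
with outerplanar graphs.

Our aim is to show that half of the colors can be saved in graphs that are not
degenerate at all, and to find the exact bound. The first result assumes
only that one complete bipartite subgraph is missing.
\begin{theorem}\label{thm:biclique}
There is an absolute constant~$C$ with the following property. If $1\le c<b$ and $G$ is a
graph with maximum degree $\Delta\ge C^b$ and no subgraph~$K_{c+1,b}$, then $G$ is
equitably $k$-colorable for every $k\ge\frac{\Delta+c+1}{2}$.
\end{theorem}
The graph~$J(c,\Delta)$ shows that the bound is tight for all~$c$, $b$ and~$\Delta$. The graphs
in Theorem~\ref{thm:biclique} may well be $\Delta$-regular. For instance, for large~$\Delta$
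every $C_4$-free graph is equitably colorable with $\lceil\Delta/2\rceil+1$ colors, which is
the number needed for a star.

Theorem~\ref{thm:biclique} also settles, for large~$\Delta$, the case of an arbitrary proper
minor-closed class with unbounded degrees. Let~$c$ be the largest integer such that the class
contains~$K_{c,b}$ for every~$b$. Then the class contains each~$J(c,\Delta)$, which is a minor
of some~$K_{c,b}$, while some~$K_{c+1,b}$ is a subgraph of none of its members. So the exact
threshold is~$\frac{\Delta+c+1}{2}$. In particular, the bound~$\frac{\Delta+3}{2}$
of~\cite{JoSe17} holds on every fixed surface once $\Delta$ is large.

When a complete minor is excluded, $\Delta$ can be taken much smaller. Let~$h(t)$ be the
largest chromatic number of a $K_t$-minor-free graph.
\begin{theorem}\label{thm:minor}
For $t\ge3$, every $K_t$-minor-free graph with maximum degree~$\Delta$ is equitably
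$k$-colorable for every $k\ge\max\left\{\frac{\Delta+t-1}{2},1000h(t)\right\}$.
\end{theorem}
This is tight when $\Delta\ge2000h(t)$, because of~$J(t-2,\Delta)$. Delcourt and
Postle~\cite{DePo25} proved that $h(t)=O(t\log\log t)$, and a recent
preprint~\cite{OAI} gives $h(t)=O(t)$. In contrast, the degeneracy of $K_t$-minor-free
graphs can be of order $t\sqrt{\log t}$~\cite{Kos84}, so Theorem~\ref{thm:minor}
would not follow even from Conjecture~\ref{conj:kn}.

As for the conjecture itself, we replace the assumption of small degeneracy in
Theorem~\ref{thm:kn} by that of small chromatic number.
\begin{theorem}\label{thm:degenerate}
Every $d$-degenerate graph~$G$ with maximum degree~$\Delta$ is equitably $k$-colorable for every
$k\ge\max\left\{\frac{\Delta+d+1}{2},1000\chi(G)\right\}$.
\end{theorem}
Thus Conjecture~\ref{conj:kn} holds, whatever~$d$ is, when $\chi(G)\le\Delta/2000$. For
large~$\Delta$ this covers all graphs with bounded clique number~\cite{Mol19}, and
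all graphs in which each neighborhood spans at most~$\varepsilon\Delta^2$ edges, where
$\varepsilon>0$ is an absolute constant~\cite{AKS99}.

The three theorems come from one description of the obstructions. A graph~$H$ is
\emph{$k$-heavy} if it has an edge and $d_H(u)+d_H(v)\ge2k$ for every edge~$uv$. A
\emph{$k$-barrier} is a complete multipartite graph with $q\ge2$ non-empty parts and at least
$2k+2-q$ vertices. A \emph{$k$-web} is a bipartite $k$-heavy graph with fewer than~$5k$
vertices, minimum degree at least~$2k/5$, and a $K_{\lceil k/100\rceil}$-minor.
\begin{theorem}\label{thm:main}
If $k\ge1000\chi(G)$ and $G$ has no equitable $k$-coloring, then $G$ contains a $k$-barrier or
a $k$-web as a subgraph. In particular, $G$ has a $k$-heavy subgraph.
\end{theorem}

The closest earlier results are Theorem~\ref{thm:kn} and a theorem of Marashdeh~\cite{Mar}. The
latter gives an equitable coloring with $O(\chi^{3/2}\sqrt{\Delta/\ln\Delta})$ colors when
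$\chi\le(\Delta/\ln\Delta)^{1/3}$ and there are at least~$3\chi\Delta$ vertices, so it does not
reach the orders at which our bounds are attained. For planar graphs and at least~$40$ colors,
Cranston and Mahmoud~\cite{CrMa} have a necessary and sufficient condition. Our proof starts
from an optimal proper coloring, cuts most of it into sets of the right size, and uses a few
mixed sets to repair the remainders. A color class that takes its vertices from two parts plays a
similar role in~\cite{LiWu96} and in~\cite{DeB}. Reserving such sets in advance is an instance of
the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}, and passing remainders
from part to part is in the spirit of the transferrals of Keevash and Mycroft~\cite{KeMy15}.

We do not prove Conjecture~\ref{conj:kn} in full. Moreover our constant, which we have not tried to
optimize, is too large to recover the whole of Theorem~\ref{thm:kn} or the small degrees treated
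in~\cite{JoSe17}. It may be that the last sentence of Theorem~\ref{thm:main} needs no assumption
on the chromatic number.
\begin{conjecture}\label{conj:closure}
Every graph with no $k$-heavy subgraph is equitably $k$-colorable.
\end{conjecture}
The hypothesis says that the edges can be deleted one by one so that each has degree sum less
than~$2k$ when it is deleted. In the complement, this is a closure condition in the sense of Bondy and
Chv\'atal~\cite{BoCh76}. Conjecture~\ref{conj:closure} would contain Theorem~\ref{thm:hasz}, its
Ore-type version due to Kierstead and Kostochka~\cite{KiKo08}, and Conjecture~\ref{conj:kn}.

\section{The structure of the obstructions}\label{sec:struct}
In this section we collect three facts about barriers, and deduce
Theorems~\ref{thm:biclique}--\ref{thm:degenerate} from Theorem~\ref{thm:main}. A \emph{pair} is an
independent set of size two, and a \emph{triple} is an independent set of size three.
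\begin{lemma}\label{lem:heavy}
Every $k$-barrier is $k$-heavy.
\end{lemma}
\begin{proof}
Let the barrier have $N$ vertices and $q$ parts. An edge between parts of sizes~$a$ and~$a'$ has
degree sum $N+(N-a-a')\ge N+q-2\ge2k$.
\end{proof}
\begin{lemma}\label{lem:tutte}
If $G$ contains no $k$-barrier, then $\Delta(G)\le2k-2$ and every set of~$2k$ vertices of~$G$ can be
partitioned into $k$ pairs.
\end{lemma}
\begin{proof}
The star~$K_{1,2k-1}$ is a $k$-barrier, which gives the first statement. Let~$W$ be a set of~$2k$
vertices and suppose that the complement~$F$ of~$G[W]$ has no perfect matching. By Tutte's
theorem~\cite{Tut47} and parity, there is a set $S\subseteq W$ such that $F-S$ has $q\ge\abs{S}+2$
components. These are the parts of a complete multipartite subgraph of~$G$ with
$2k-\abs{S}\ge2k+2-q$ vertices, a contradiction.
\end{proof}
\begin{lemma}\label{lem:degree}
Let $1\le c<b$ and $k\ge3b$. If $G$ contains a $k$-barrier but no subgraph~$K_{c+1,b}$, then
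$\Delta(G)\ge2k-c$.
\end{lemma}
\begin{proof}
Let the barrier have $N$ vertices and $q$ parts. As $q\le N$, we have $N>k\ge3b$. If every part had
fewer than~$b$ vertices, then some union of parts would have between~$b$ and~$2b$ vertices. Together with the
other parts it would yield a copy of~$K_{b,b}$, and hence of~$K_{c+1,b}$. So some part has at least~$b$
vertices, and the other $q-1$ parts have at most~$c$ vertices in total. Each of those has size at most
$c-(q-2)$, so its vertices have degree at least $N-c+q-2\ge2k-c$.
\end{proof}

Barriers are not the only obstructions. Let $k\ge4$ be even, and delete from
$K_{3k/2-1,3k/2+1}$ a matching that covers the smaller side. A complete multipartite subgraph of the
resulting graph is bipartite and has at most $3k/2+1$ vertices, so it is not a $k$-barrier. Yet
every triple lies within one side and neither side has size divisible by~$3$, so there is no equitable
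$k$-coloring.

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
Every subgraph with an edge has a vertex of degree between~$1$ and~$d$, and an edge at this vertex has
degree sum at most $d+\Delta<2k$. So no subgraph is $k$-heavy and Theorem~\ref{thm:main} applies.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:minor}]
We have $k\ge1000h(t)\ge1000(t-1)$, so every $k$-web has a $K_t$-minor. So does~$K_{t-1,t-1}$, as one sees by
contracting a matching of size~$t-2$. By Lemma~\ref{lem:degree} with $c=t-2$ and $b=t-1$, a $k$-barrier
would force $\Delta\ge2k-t+2$, contrary to the choice of~$k$. Hence Theorem~\ref{thm:main} applies.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
We use two classical results. By the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}, a graph with at
most~$N$ vertices and no subgraph~$K_{b,b}$ has at most $N^{2-1/b}+bN$ edges. This is at most $2N^2/C$ if
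$C\ge2$ and $N\ge C^b$. By a theorem of Alon, Krivelevich and Sudakov~\cite{AKS99}, there is an absolute
constant~$A$ such that, for $2\le f\le\Delta^2$, a graph with maximum degree~$\Delta$ in which each
neighborhood spans at most~$\Delta^2/f$ edges has chromatic number at most $A\Delta/\log f$.

Choose $C\ge400$ such that $A/\log(C/2)\le1/2000$. The graph~$G$ has no subgraph~$K_{b,b}$, so each
neighborhood spans at most $2\Delta^2/C$ edges. Thus $\chi(G)\le\Delta/2000\le k/1000$. Since $5k\ge C^b$, a
subgraph of~$G$ with at most~$5k$ vertices has at most $50k^2/C\le k^2/8$ edges, whereas a $k$-web has at least
$(2k/5)^2>k^2/8$ edges. So $G$ contains no $k$-web. Finally $k\ge C^b/2\ge3b$ and $\Delta<2k-c$, so $G$ contains
no $k$-barrier by Lemma~\ref{lem:degree}. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\section{Reductions}\label{sec:red}
By Lemma~\ref{lem:heavy}, it suffices to prove the first sentence of Theorem~\ref{thm:main}. Suppose that it
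fails for~$(G,k)$, and set $n\coloneqq\abs{V(G)}$ and $\ell\coloneqq\chi(G)$. Thus $k\ge1000\ell$, and $G$ has no
$k$-barrier, no $k$-web and no equitable $k$-coloring. By Lemma~\ref{lem:tutte}, the maximum degree~$\Delta$ of~$G$ is less
than~$2k$. We fix a partition of~$V(G)$ into $\ell$ independent sets, which we call \emph{layers}. A set of vertices
is \emph{pure} if it is contained in one layer.

\begin{observation}\label{obs:pairs}
If a set of vertices can be partitioned into at least~$3\ell$ pairs, then it has such a partition in which three
pairs lie in the same layer.
\end{observation}
\begin{proof}
Take a partition with as few non-pure pairs as possible, and view these as the edges of a multigraph on the set of layers.
The pairs along a cycle, possibly of length two, contain exactly two vertices from each layer of that cycle. They could
therefore be replaced by pure pairs. So the multigraph is a forest and has at most $\ell-1$ edges. Hence at least $2\ell+1$
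pairs are pure, and three of them share a layer.
\end{proof}

\begin{lemma}\label{lem:order}
We have $n>3k-3\ell$.
\end{lemma}
\begin{proof}
Suppose first that $n\le2k$. Adding $2k-n$ isolated vertices creates no barrier, so by Lemma~\ref{lem:tutte} the graph~$G$ has a
proper $k$-coloring whose classes have size at most two. As long as one class is empty and another has size two, we move a
vertex from the latter to the former. This ends with an equitable $k$-coloring, a contradiction.

Suppose now that $2k<n\le3k-3\ell$. A \emph{packing} is a family of at least~$k$ disjoint sets, each of which is a pair
or a triple. Packings exist by Lemma~\ref{lem:tutte}. Choose one that covers as many vertices as possible and, subject
to this, has as few members as possible. If it has $K$ members, $P$ of which are pairs, then $3K-P\le n$, so
$P\ge3k-n\ge3\ell$. By Observation~\ref{obs:pairs}, we may assume that three of its pairs lie in the same layer. Let
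$\{x,x'\}$ and $\{y,y'\}$ be two of them.

Assume that some vertex~$z$ is not covered. Select $k-1$ members of the packing, including~$\{x,x'\}$ but not~$\{y,y'\}$, and
discard one vertex from each selected triple. This gives a matching~$M$ of size~$k-1$ in the complement of~$G$. By
Lemma~\ref{lem:tutte}, the complement also has a matching~$M'$ with vertex set $V(M)\cup\{y,z\}$. Consequently there is a path
$v_0v_1\dots v_{2r+1}$ from $v_0=z$ to $v_{2r+1}=y$ whose edges belong alternately to~$M'$ and to~$M$.

Let~$i$ be the least index such that $v\coloneqq v_{2i+1}$ belongs to a triple of the packing or to $\{x,x',y\}$. For $0\le j<i$, the set
$\{v_{2j+1},v_{2j+2}\}$ is a pair of the packing other than $\{x,x'\}$ and~$\{y,y'\}$. Replace these $i$ pairs by the
$i+1$ pairs $\{v_{2j},v_{2j+1}\}$ with $0\le j\le i$, and remove~$v$ from its former member. If that member was a triple, then it
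is now a pair. Otherwise it was one of $\{x,x'\}$ and~$\{y,y'\}$, and we add its remaining vertex to the other one, which becomes a
pure triple. In both cases the number of members has not decreased, and the new packing covers~$z$ as well as every
vertex covered before. This contradicts our choice.

So the packing covers~$V(G)$. If $K>k$, then the three pairs that share a layer can be replaced by two triples, again contradicting
our choice. Hence $K=k$ and the packing is an equitable $k$-coloring of~$G$, a contradiction.
\end{proof}

Let~$m$ be an integer nearest to~$n/k$. By Lemma~\ref{lem:order}, we have $n>2.997k$, so $m\ge3$. Write
\[
n=mk+\epsilon\sigma,\qquad\text{where }\epsilon\in\{-1,1\}\text{ and }0\le\sigma\le k/2.
\]
We shall partition~$V(G)$ into $\sigma$ independent sets of size $m+\epsilon$ and some independent sets of size~$m$. The
number of the latter is then $k-\sigma$, so this is an equitable $k$-coloring.

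Set $n_0\coloneqq n-mk/10$, and note that $n-100m\ell\ge n_0$. We claim that
\begin{equation}\label{eq:n0}
n_0\ge2.69k,\qquad\text{and}\qquad n_0\ge0.89n\ \text{ if }n\ge5k.
\end{equation}
Indeed, $n_0>2.697k$ if $m=3$, and $n_0\ge(0.9m-0.5)k\ge3.1k$ if $m\ge4$. If $n\ge5k$, then $mk\le n+k/2\le1.1n$.

Set $p\coloneqq\max\{1,\lfloor n/(5k)\rfloor\}$. As $n/k<5(p+1)$, we have $m-1\le5p+4\le9p$. A \emph{piece} is a non-empty
pure set with at most $\min\{p,m-1\}$ vertices. Thus every pure set with at most $m-1$ vertices can be partitioned into at most nine pieces.

A layer is \emph{large} if it has at least~$90m$ vertices, and \emph{small} otherwise. A \emph{link} is an ordered pair $(R,F)$ of
disjoint sets with no edge between them, where $R$ is a piece and $F$ is a pure set of size~$m-1$. The set~$F$ is the \emph{filler}
of the link. Every non-empty subset of~$R$ extends to an independent set of size~$m$ by adding vertices of~$F$. An
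\emph{absorber} for a layer~$L$ is a family of at most nine vertex-disjoint links whose pieces partition a set of $m-1$ vertices
of~$L$. It has fewer than~$10m$ vertices.

\begin{lemma}\label{lem:absorbers}
There are an ordering $V_1,\dotsc,V_r$ of the large layers, with $r\ge1$, and vertex-disjoint absorbers $A_2,\dotsc,A_r$ such that
$A_i$ is an absorber for~$V_i$ whose fillers are contained in $V_1\cup\dots\cup V_{i-1}$.
\end{lemma}
\begin{proof}
Let~$V_1$ be a largest layer, so $\abs{V_1}\ge n/\ell\ge1000(m-\frac12)\ge800m$. Suppose that $V_1,\dotsc,V_j$ and
$A_2,\dotsc,A_j$ have been chosen and that some large layer remains. Let~$U$ be the set of vertices of $V_1\cup\dots\cup V_j$ that are in
none of the absorbers, and let~$Y$ be the union of the remaining large layers. Each small layer and each absorber has fewer
than~$90m$ vertices, so $\abs{U}+\abs{Y}\ge n-90m\ell$. Moreover $\abs{U}\ge800m+(j-1)(90m-10m)$. Hence
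\begin{equation}\label{eq:UY}
\abs{U}+\abs{Y}\ge n_0\qquad\text{and}\qquad\abs{U}\ge80mj+720m.
\end{equation}
It suffices to find an absorber for some layer in~$Y$ with all its fillers in~$U$. Assume that there is none.

\textbf{Case~1: $n\ge5k$.}
Call a vertex of~$Y$ \emph{good} if it has at most $0.95\abs{U}/p$ neighbors in~$U$. A piece made of good vertices has at least
$\abs{U}/20\ge4mj+36m$ common non-neighbors in~$U$. After the removal of at most eight fillers, at least~$mj$ of them remain, and one of
$V_1,\dotsc,V_j$ contains $m-1$ of those. So if a layer in~$Y$ had $m-1$ good vertices, then we could partition them into at most nine pieces
and choose disjoint fillers one after the other, obtaining an absorber.

Therefore each layer in~$Y$ has fewer than~$m$ good vertices, and at least $\frac{89}{90}\abs{Y}$ vertices of~$Y$ are not good. Any one of
them shows that $p\Delta\ge0.95\abs{U}$. Counting the edges between~$U$ and~$Y$ gives
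\[
\Delta\abs{U}\ge\frac{89}{90}\abs{Y}\cdot\frac{0.95\abs{U}}{p},
\]
so $p\Delta\ge0.93\abs{Y}$. By~\eqref{eq:n0} and~\eqref{eq:UY}, it follows that $2p\Delta\ge0.93\cdot0.89n>0.8n$. This is impossible, since
$2p\Delta<4pk\le0.8n$.

\textbf{Case~2: $n<5k$.}
Now $p=1$ and $3\le m\le5$. Set $s\coloneqq(m-1)^2$, so $s\le16$ and $s\le3.2m$. Call a vertex of~$Y$ \emph{good} if it has at least~$s$
non-neighbors in $U\cap V_i$ for some $i\le j$. Any $m-1$ good vertices in the same layer can greedily be given disjoint fillers, which yields an
absorber. So the set~$Y'$ of the vertices of~$Y$ that are not good satisfies $\abs{Y'}\ge\frac{89}{90}\abs{Y}$. We show that $G$ contains a $k$-web.

By~\eqref{eq:UY}, each vertex of~$Y'$ has at most $sj\le\abs{U}/25$ non-neighbors in~$U$. Let~$U'$ be the set of vertices of~$U$ with at most
$\abs{Y'}/5$ non-neighbors in~$Y'$. Counting the non-edges between~$U$ and~$Y'$ gives $\abs{U\setminus U'}\le\abs{U}/5$. Let~$H$ be the
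bipartite graph with sides~$U'$ and~$Y'$ formed by all the edges of~$G$ between these sets. For $u\in U'$ and $y\in Y'$,
\begin{equation}\label{eq:degrees}
d_H(y)\ge\left(\tfrac45-\tfrac1{25}\right)\abs{U}=0.76\abs{U}\qquad\text{and}\qquad d_H(u)\ge\tfrac45\abs{Y'}\ge0.76\abs{Y}.
\end{equation}
By~\eqref{eq:n0} and~\eqref{eq:UY}, every edge of~$H$ has degree sum at least $0.76\cdot2.69k>2k$. So $H$ is $k$-heavy, and it has fewer
than~$5k$ vertices.

Each vertex of~$Y'$ has at least $0.96\abs{U}$ neighbors in~$U$. By averaging, some vertex of~$U$ has at least $0.96\abs{Y'}\ge0.94\abs{Y}$
neighbors in~$Y'$. As $\Delta<2k$, both~$\abs{U}$ and~$\abs{Y}$ are less than~$2.13k$, and hence both are at least $2.69k-2.13k=0.56k$.
By~\eqref{eq:degrees}, the minimum degree of~$H$ is at least~$2k/5$.

It remains to find the minor. Set $t\coloneqq\lceil k/100\rceil$ and choose distinct vertices $y_1,\dotsc,y_t\in Y'$. For $a=1,\dotsc,t$ in
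turn, choose a pure set $S_a\subseteq N_H(y_a)$ of size~$s$ that is disjoint from the previous ones. This is possible because the previous sets
cover at most $16(t-1)\le0.16k$ vertices, which leaves at least $0.24k\ge s\ell$ neighbors of~$y_a$. Each set $S_a\cup\{y_a\}$ is connected
in~$H$. No vertex of~$Y'$ is good, so each of them has a neighbor in every~$S_a$. Therefore the sets $S_a\cup\{y_a\}$ are the branch sets of a
$K_t$-minor of~$H$. Thus $H$ is a $k$-web, a contradiction.
\end{proof}

\noindent
The absorbers now allow us to build the coloring.
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V_1,\dotsc,V_r$ and $A_2,\dotsc,A_r$ as in Lemma~\ref{lem:absorbers}. We form the color classes in three rounds. A vertex is
\emph{free} if it lies in a large layer, in no absorber, and in none of the classes formed so far.

In the first round we color the small layers. Partition each of them into pure sets of size~$m$, which become classes, and at most nine pieces.
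We extend these pieces one at a time to classes of size~$m$, using free vertices. Each small layer accounts for fewer than $90m+9m$ non-free
vertices and each large layer for fewer than~$10m$. So at least $n-100m\ell\ge n_0$ vertices are free throughout this round. A piece~$R$ has fewer
than~$2pk$ neighbors. By~\eqref{eq:n0}, we have $n_0-2pk\ge0.49n$ if $n\ge5k$, and $n_0-2pk\ge0.69k$ otherwise. In both cases
$n_0-2pk\ge mk/1000\ge m\ell$. Hence some large layer contains $m-\abs{R}$ free vertices with no neighbor in~$R$, and we add them to~$R$.

In the second round we form $\sigma$ pure classes of size $m+\epsilon$ from free vertices. Throughout this round the number of free vertices is at least
\[
n_0-\frac{(m+1)k}{2}\ge(0.4m-1)k\ge\frac{mk}{15}>m\ell.
\]
So some layer always has $m+1$ free vertices, and the round can be completed.

Let~$W$ be the set of vertices that are still uncolored. It is contained in $V_1\cup\dots\cup V_r$ and contains all the absorbers. Its size is divisible
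by~$m$, since $n-\sigma(m+\epsilon)=m(k-\sigma)$. In the third round we treat $i=r,r-1,\dotsc,2$ in this order. Let $\rho\in\{0,\dotsc,m-1\}$ be the
current value of $\abs{W\cap V_i}$ modulo~$m$, and choose a set~$Z$ of~$\rho$ vertices in the pieces of~$A_i$. For each link $(R,F)$ of~$A_i$ with
$R\cap Z\neq\varnothing$, extend $R\cap Z$ to a class of size~$m$ with vertices of~$F$, and delete this class from~$W$. Now $\abs{W\cap V_i}$ is
divisible by~$m$. All the deleted vertices belong to~$A_i$ and to $V_1\cup\dots\cup V_i$, so neither the absorbers $A_2,\dotsc,A_{i-1}$ nor the layers
$V_{i+1},\dotsc,V_r$ have been affected.

At the end $\abs{W\cap V_i}$ is divisible by~$m$ for every $i\ge2$. So is~$\abs{W}$, and hence so is $\abs{W\cap V_1}$. We partition~$W$ into pure sets
of size~$m$ and obtain an equitable $k$-coloring of~$G$. This contradiction proves the theorem.
\end{proof}

\end{document}
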